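\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm d}
\newcommand{\bt}{\mathbf t}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Completeness of the double Wronskian solutions of the nonlocal
nonlinear Schr\"odinger hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double Wronskian solutions of the nonlocal nonlinear Schr\"odinger
hierarchy found by Chen and Zhang depend on two matrices $A,T$ and a vector $C$.
We prove that every smooth solution on a convex domain is a limit of them, even
when the matrices are prescribed and only $C$ is free. Let $N$ be the size of
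$A$ in the focusing case, and the sum of $|\Im k|$ over the eigenvalues $k$ of
$A$ in the defocusing case. A sequence of cyclic matrices with bounded spectra
yields all solutions if and only if $N\to\infty$, and the error is then smaller
than every power of $1/N$. For flows of order up to $d$ the spectra may grow
like $N^\theta$, where $\theta<1/d$ (focusing) or $\theta<1/(d+1)$ (defocusing).
Both exponents are sharp.

\begin{description}
\item[MSC:] 35Q51, 35Q55, 37K10, 41A30
\item[Keywords:] nonlocal nonlinear Schr\"odinger hierarchy, double Wronskian,
reduction, completeness, prescribed eigenvalues
\end{description}
\end{abstract}

\section{Introduction}

The nonlocal nonlinear Schr\"odinger (NLS) equation of Ablowitz and Musslimani
\cite{AM13},
\begin{equation}\label{nnls}
 iq_{\tau_2}+\tfrac12q_{xx}+\delta q^2q^*(-x)=0,\qquad \delta=\pm1,
\end{equation}
is the first member of a hierarchy that comes from the
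Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy under the constraint
\begin{equation}\label{red}
 r(x)=-\delta q^*(-x).
\end{equation}
Here $*$ is (entrywise) complex conjugation. The sign $\delta=1$ is focusing and
$\delta=-1$ is defocusing. Chen and Zhang \cite{CZ} showed that the double
Wronskian solutions of the AKNS hierarchy obey \eqref{red} when their data are
built from a vector $C$ and matrices $A,T$ with
\begin{equation}\label{AT}
 AT=TA^*,\qquad TT^*=\delta I .
\end{equation}
Their method was later extended to other reductions \cite{CDLZ} and to nonzero
backgrounds \cite{ZLD}. Related families come from inverse scattering and from
tau functions \cite{AM16,Yang,FLAM}. These constructions give finite-dimensional
families, and they do not say how much of the solution space such families reach.

In this paper we show that the family of \cite{CZ} reaches all of it. Every
smooth solution on a convex domain is a limit of double Wronskian solutions on
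zero background. No decay, smallness, analyticity or boundary condition is
assumed. The result therefore applies to solutions on any background, and to
solutions of the Cauchy problem up to their blow-up time, which can be finite
even for small Sobolev data \cite{Genoud}. Moreover, the eigenvalues of $A$ can
be fixed before the solution is given. We determine exactly which bounded spectra
suffice, and we find the critical growth exponent for unbounded ones. The answers
depend on the sign $\delta$.

Limits of solitons have been studied for local equations. Marchenko
\cite{Marchenko} and Lundina and Marchenko \cite{LM} investigated closures of
sets of reflectionless potentials, and Gesztesy, Karwowski and Zhao \cite{GKZ}
built limits of Korteweg-de Vries solitons with prescribed eigenvalues. Bertola,
Grava and Orsatti \cite{BGO} found that a gas of focusing NLS solitons can
reproduce a single soliton; Lemma \ref{transfer} below is close to this in
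spirit. Density of finite-gap solutions at the level of jets is studied in
\cite{QS}, and Runge theorems for the linear Schr\"odinger equation in
\cite{EP}. We know of no earlier completeness theorem for the nonlocal hierarchy.
Our framework is the loop group dressing method of \cite{SW,TU}.

Sec.~\ref{sec2} recalls the hierarchy and its double Wronskian solutions.
Sec.~\ref{sec3} states the results and reduces the approximation problem to one
about loops. Sec.~\ref{sec4} solves that problem for each sign.
Sec.~\ref{sec5} proves sharpness and gives examples, and Sec.~\ref{sec6}
concludes.

\section{The hierarchy and its double Wronskian solutions}\label{sec2}

\subsection{Zero curvature form}\label{sec21}

Fix an even integer $d\ge2$. Put $\bt=(x,\tau_2,\tau_4,\dots,\tau_d)$,
$\check\bt=(-x,\tau_2,\dots,\tau_d)$, $\sigma_3=\diag(1,-1)$ and
\[
 \xi(\bt,\lambda)=\lambda x+i\sum_{j=2,4,\dots,d}\lambda^j\tau_j,\qquad
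 Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix},\qquad U=\lambda\sigma_3+Q .
\]
We use the following standard description of the AKNS hierarchy
\cite{FNR,Dickey}. There is a unique formal series
$F=I+\sum_{l\ge1}F_l\lambda^{-l}$, with off-diagonal $F_l$, for which
$F^{-1}(UF-F_x)$ is diagonal. The $F_l$ are polynomials in $q,r$ and their
$x$-derivatives. Set
\[
 \cR=F\sigma_3F^{-1}=\sigma_3+Q\lambda^{-1}+\cR_2\lambda^{-2}+\cdots,\qquad
 \omega=(\cR\,\dd\xi)_+ ,
\]
where $\dd$ acts on $\bt$ and $(\cdot)_+$ is the polynomial part in $\lambda$.
The even flows up to order $d$, taken at imaginary times, are equivalent to
$\dd\omega=\omega\wedge\omega$. Together with \eqref{red} they form the nonlocal
NLS hierarchy, starting with \eqref{nnls}. Other normalizations differ by real
rescalings of the $\tau_j$.

A \emph{wave series} is a formal series $w=I+O(\lambda^{-1})$ satisfying
\begin{equation}\label{wave}
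 \dd w=\omega w-w\sigma_3\,\dd\xi .
\end{equation}
Every solution on a convex open set has one. Indeed, the form
$\eta=F^{-1}(\omega F-\dd F)-\sigma_3\dd\xi$ is $O(\lambda^{-1})$, and its
$\dd x$ component $\eta_1$ is diagonal. By zero curvature, the off-diagonal part
$X$ of any other component satisfies $X_x=[\lambda\sigma_3+\eta_1,X]$. Comparing
leading powers of $\lambda$ gives $X=0$. Hence $\eta$ is diagonal and closed, and
\begin{equation}\label{m}
 m=F\exp\int_{\bt_0}^{\bt}\eta
\end{equation}
is a wave series. It follows that $\dd\cR=[\omega,\cR]$, and therefore
\begin{equation}\label{poly}
 \begin{gathered}
 \text{each derivative of $q$ of order $\le s$ is a universal polynomial}\\
 \text{in the entries of }Q,\cR_2,\dots,\cR_{sd+1}.
 \end{gathered}
\end{equation}
Conversely, suppose $w=I+w_1\lambda^{-1}+\cdots$ satisfies \eqref{wave} with some
form $\omega$ polynomial in $\lambda$, and put $Q=[w_1,\sigma_3]$. By uniqueness
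of $F$, the series $w$ is $F$ times a diagonal series. So
$\cR=w\sigma_3w^{-1}$, $\omega=(\cR\,\dd\xi)_+$, and $Q$ solves the AKNS flows.

To express the reduction, define
\[
 X^\sharp(\bt,\lambda)=S\,X(\check\bt,\lambda^*)^*S^{-1},\qquad
 S=\begin{pmatrix}0&1\\ \delta&0\end{pmatrix},
\]
and call $X$ \emph{symmetric} if $X^\sharp=X$. With
$\bar u(\lambda)=u(\lambda^*)^*$, the symmetric functions of $\lambda$ alone are
the matrices
$\left(\begin{smallmatrix}u&v\\ \delta\bar v&\bar u\end{smallmatrix}\right)$.
Condition \eqref{red} says $Q^\sharp=-Q$. It implies that $F$, $\omega$ and
$\eta$ are symmetric, where forms are pulled back by the reflection. Then $m$ is
symmetric too, provided $\check\bt_0=\bt_0$.

\subsection{Double Wronskians and Darboux matrices}

Let $A,T$ be $2n\times2n$ matrices satisfying \eqref{AT}, and let
$C\in\mathbb C^{2n}$. The solutions of \cite{CZ} are
\begin{equation}\label{DW}
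 q[A,T,C]=\frac{2\,|\widehat\varphi^{(n)};\widehat\psi^{(n-2)}|}{f},\qquad
 f=|\widehat\varphi^{(n-1)};\widehat\psi^{(n-1)}|,
\end{equation}
where $\varphi=e^{\xi(\bt,A)}C$, $\psi=e^{-\xi(\bt,A)}TC^*$ and
$\widehat\varphi^{(l)}=(\varphi,\partial_x\varphi,\dots,\partial_x^l\varphi)$.
By \eqref{AT}, the antilinear map $Jv=Tv^*$ commutes with $A$ and satisfies
$J^2=\delta$. In particular $P(\lambda)=\det(\lambda-A)$ is real.

We recall the Darboux form of \eqref{DW} (cf.\ \cite{MS}). Say that a row $(u,v)$
of entire functions \emph{annihilates} $(\varphi,\psi)$ if
$u(A)\varphi+v(A)\psi=0$. Where $f\ne0$, the vectors $A^j\varphi,A^j\psi$
$(0\le j<n)$ form a basis. So there is a unique monic $2\times2$ matrix polynomial
$D(\bt,\lambda)=\lambda^nI+D_{n-1}\lambda^{n-1}+\cdots$ whose rows annihilate
$(\varphi,\psi)$. In this basis $A$ is a block companion matrix of $D$, whence
$\det D=P$. The relation $\psi(\bt)=J\varphi(\check\bt)$ gives $D^\sharp=D$.
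The rows of $\dd D+D\sigma_3\dd\xi$ also annihilate $(\varphi,\psi)$, so division
with remainder shows that this form is a polynomial left multiple of $D$. Thus
$\lambda^{-n}D$ is a wave series. With Cramer's rule we obtain
\begin{equation}\label{darboux}
 q[A,T,C]=-2(D_{n-1})_{12},\qquad \cR=D\sigma_3D^{-1}.
\end{equation}
In particular $P\cR$ is a polynomial of degree $2n$.

\section{Completeness and its reduction to loops}\label{sec3}

\subsection{Main results}

Let $\Omega$ be a nonempty convex open set of points $\bt$ that is invariant
under $x\mapsto-x$. We call $(A,T)$ \emph{admissible} if \eqref{AT} holds and $A$
is cyclic, that is, $A$ has one Jordan block for each eigenvalue. Write $\rho(A)$
for the spectral radius. Counting eigenvalues with multiplicity, put
\[
 N(A)=\begin{cases}2n,&\delta=1,\\[2pt]
 \sum_{k\in\operatorname{spec}A}|\Im k|,&\delta=-1,\end{cases}
 \qquad
 \theta_\delta=\begin{cases}1/d,&\delta=1,\\[2pt] 1/(d+1),&\delta=-1.\end{cases}
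\]

\begin{theorem}\label{main}
Let $q$ be a smooth solution of the nonlocal NLS hierarchy on $\Omega$. Let
$K\subset\Omega$ be compact, $s\in\mathbb N$ and $0<\theta<\theta_\delta$. Then
there is $N_0$ with the following property. For every admissible pair $(A,T)$
with $N=N(A)\ge N_0$ and $\rho(A)\le N^\theta$, there is a vector $C$ such that
$f$ has no zero on $K$ and
\[
 \|q[A,T,C]-q\|_{C^s(K)}\le N^{-s}.
\]
\end{theorem}

We say that solutions \eqref{DW} \emph{converge} on $\Omega$ if, on each compact
subset, their denominators are eventually free of zeros and all derivatives
converge uniformly. A sequence of admissible pairs $(A_\nu,T_\nu)$ is
\emph{complete} if every smooth solution on $\Omega$ is the limit of
$q[A_\nu,T_\nu,C_\nu]$ for suitable vectors $C_\nu$.

\begin{theorem}\label{sharp}
{\rm(a)} Every complete sequence satisfies $N(A_\nu)\to\infty$.

{\rm(b)} For each $\theta>\theta_\delta$ there are admissible pairs with
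$N(A_\nu)\to\infty$ and $\rho(A_\nu)\le N(A_\nu)^\theta$ such that, whatever the
vectors $C_\nu$, the only possible limit of $q[A_\nu,T_\nu,C_\nu]$ on $\Omega$
is zero.
\end{theorem}

Exhausting $\Omega$ by compact sets and letting $s$ grow, we obtain a criterion
of M\"untz type.

\begin{corollary}\label{cor}
A sequence of admissible pairs with bounded spectral radii is complete if and
only if $N(A_\nu)\to\infty$.
\end{corollary}

The proof of Theorem \ref{main} occupies the rest of this section and
Sec.~\ref{sec4}. A translation of the $\tau_j$ can be absorbed into $C$. We may
therefore assume that $0\in\Omega$, and that $K$ is a convex polytope which
contains $0$ and is invariant under the reflection. We take $\bt_0=0$ in
\eqref{m}. The letter $c$ denotes positive constants that may change from line
to line.

\subsection{Loops}

Let $\cG_R$ be the group of $GL_2(\mathbb C)$-valued functions $g$ that are
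holomorphic near $\{|\lambda|\ge R\}\cup\{\infty\}$ and satisfy $g(\infty)=I$.
We call them \emph{loops}. Put $\|X\|_R=\sup_{|\lambda|\ge R}\|X(\lambda)\|$,
using the operator norm.

A loop $g$ is \emph{regular} at $\bt$ if there is a loop $w$ such that
$\Phi=we^{\xi\sigma_3}g^{-1}$ extends to an entire function. By Liouville's
theorem $\det\Phi=1$ and $w$ is unique; we denote it by $w_g(\bt)$. Note that
$w_g=\Phi ge^{-\xi\sigma_3}$ lies in the same $\cG_R$ as $g$, and that
$w_g(0)=g$.

A loop is \emph{of type} $P$ if it equals $\lambda^{-n}D_0\Delta$, where $\Delta$
is a diagonal loop and $D_0$ is a symmetric monic matrix polynomial of degree $n$
with $\det D_0=P$ and $D_0(k)\neq0$ for all $k\in\mathbb C$.

\begin{lemma}\label{realize}
Let $(A,T)$ be admissible with characteristic polynomial $P$, and let $g$ be of
type $P$. There is a vector $C$ such that, wherever $g$ is regular, $f\ne0$ and
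the solution $q[A,T,C]$ has $\cR=w_g\sigma_3w_g^{-1}$.
\end{lemma}

\begin{proof}
Let $V=\mathbb C[\lambda]^{1\times2}/\mathbb C[\lambda]^{1\times2}D_0$, and let
$A_0$ be multiplication by $\lambda$ on $V$. Its characteristic polynomial is
$P$. The cokernel of $A_0-k$ has dimension $2-\operatorname{rank}D_0(k)\le1$.
So $A_0$ is cyclic, and hence similar to $A$. Since $D_0$ is symmetric,
$J_0(u,v)=(\delta\bar v,\bar u)$ defines an antilinear map of $V$. It commutes
with $A_0$ and satisfies $J_0^2=\delta$.

On the space of linear maps $X:V\to\mathbb C^{2n}$ with $XA_0=AX$, the map
$X\mapsto JXJ_0^{-1}$ is an antilinear involution. The determinant is a nonzero
polynomial on this space, so it cannot vanish on the whole real form of fixed
points. Choose an invertible fixed point $X$ and put $C=X(1,0)$. Then
$JC=X(0,1)$. The vectors $A^jC,A^jJC$ $(j<n)$ form a basis, and the rows of $D_0$
annihilate $(C,JC)$.

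Suppose $g$ is regular at $\bt$. The function
$\Phi D_0e^{-\xi\sigma_3}=\lambda^nw_g\Delta^{-1}$ is entire, so it is a monic
polynomial of degree $n$. Its rows annihilate $(\varphi,\psi)$. Thus the span of
$A^j\varphi,A^j\psi$ $(j<n)$ is $A$-invariant. It then contains $C$ and $JC$, so
it is the whole space and $f(\bt)\ne0$. Hence
$D(\bt,\cdot)=\lambda^nw_g\Delta^{-1}$, and \eqref{darboux} gives the claim.
\end{proof}

We need the usual small-norm factorization. Let $E$ be a measurable matrix
function on $|\lambda|=R$ with $\|E\|\le\epsilon\le1/8$. Then
\begin{equation}\label{fact}
 Y_+(I+E)=Y_-,\qquad Y_-(\infty)=I,\qquad \|Y_--I\|_{2R}\le\epsilon,
\end{equation}
for unique $Y_\pm$ such that $Y_+^{\pm1}$ and $Y_-^{\pm1}$ belong to the Hardy
spaces $H^2$ of the interior and exterior of the circle, respectively. To see
this, let $\Pi_+$ and $\Pi_-$ project on nonnegative and negative powers. Solve
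$Y_+=I-\Pi_+(Y_+E)$ and $Z_-=I-\Pi_-(EZ_-)$ in $L^2$ by iteration, and put
$Y_-=Y_+(I+E)$, $Z_+=(I+E)Z_-$. Then $Y_+Z_+=Y_-Z_-$ lies in both spaces $H^1$,
so it equals $I$. Uniqueness follows in the same way. The bound follows from
$\|Y_--I\|_{L^2}\le\sqrt2\,\epsilon/(1-\epsilon)$ (normalized measure,
Hilbert-Schmidt norm) and the Cauchy-Schwarz inequality.

Choose $c_K$ so that $2|\xi|\le c_K|\lambda|^d$ on $K$ for $|\lambda|\ge1$.

\begin{lemma}\label{stable}
Let $R\ge1$ and $g,\tilde g\in\cG_R$. Suppose that $g$ is regular on $K$, with
$\|w_g-I\|_R\le1/2$ there, and that
$\epsilon=6e^{c_KR^d}\|\tilde g-g\|_R\le1/8$. Then $\tilde g$ is regular on $K$
and $\|w_{\tilde g}-w_g\|_{2R}\le2\epsilon$ there.
\end{lemma}

\begin{proof}
Define $I+E=w_ge^{\xi\sigma_3}g^{-1}\tilde g\,e^{-\xi\sigma_3}w_g^{-1}$ on
$|\lambda|=R$. Then $\|E\|\le\epsilon$, and \eqref{fact} gives
$Y_-w_ge^{\xi\sigma_3}\tilde g^{-1}=Y_+\Phi$ on the circle. The left side is
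holomorphic for $R<|\lambda|<\infty$, and its boundary values have no negative
Fourier coefficients. So it is entire, and $w_{\tilde g}=Y_-w_g$.
\end{proof}

\subsection{From a smooth solution to a loop}

The series $m$ diverges in general. Let $m^{[L]}$ be its truncation after the
term $\lambda^{-L}$, where $L\ge d$. The next lemma is Levinson's method of
asymptotic integration \cite{CL}, applied along segments. Normalizing solutions
at corners of the domain is familiar from \cite{Fokas}. The lemma does not use
\eqref{red}.

\begin{lemma}\label{levinson}
Let $m$ be a wave series near a compact convex set $K'$, and let $|\lambda|$ be
large. Let $\Re\xi(\cdot,\lambda)$ attain its minimum on $K'$ at $\mathbf a$ and
its maximum at $\mathbf b$. Let $W(\cdot,\lambda)$ be the solution of
\eqref{wave} whose first column equals that of $m^{[L]}$ at $\mathbf a$, and
whose second column equals that of $m^{[L]}$ at $\mathbf b$. Then
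\[
 \|W-m^{[L]}\|\le c|\lambda|^{d-L-1}\quad\text{on }K'.
\]
The constant and the threshold for $|\lambda|$ depend only on $K'$, $L$ and
bounds on $K'$ for finitely many coefficients of $m$.
\end{lemma}

\begin{proof}
Since $m$ satisfies \eqref{wave},
\[
 \varpi=(m^{[L]})^{-1}(\omega m^{[L]}-\dd m^{[L]})-\sigma_3\dd\xi
 =O(|\lambda|^{d-L-1}).
\]
The first column $v$ of $(m^{[L]})^{-1}W$ satisfies
$\dd v=(\diag(0,-2)\,\dd\xi+\varpi)v$ and $v(\mathbf a)=e_1$. Along the segment
from $\mathbf a$ to any point of $K'$, the linear function $\Re\xi$ is
nondecreasing. So the propagator of the equation without $\varpi$ has norm $1$,
and it fixes $e_1$. Duhamel's formula and Gronwall's inequality give
$v-e_1=O(|\lambda|^{d-L-1})$. For the second column the matrix is
$\diag(2,0)\,\dd\xi+\varpi$, and $\Re\xi$ is nonincreasing along segments from
$\mathbf b$. The same argument applies.
\end{proof}

\begin{lemma}\label{loop}
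For every $L\ge d$ and all large $R$ there is a symmetric $g\in\cG_R$, regular on
$K$, with $\|w_g-m^{[L]}\|_R\le cR^{d-L-1}$ on $K$.
\end{lemma}

\begin{proof}
Order the vertices of $K$. For $|\lambda|=R/2$, let $\mathbf a(\lambda)$ be the
first vertex that minimizes $\Re\xi(\cdot,\lambda)$. Since
$\xi(\check\bt,\lambda)=-\xi(\bt,\lambda^*)^*$, the reflection
$\mathbf b(\lambda)$ of $\mathbf a(\lambda^*)$ is a maximizer. The function $W$
of Lemma \ref{levinson} is then measurable in $\lambda$. The operation $\sharp$
exchanges the two conditions that define $W$, so $W^\sharp=W$.

Write $W=(I+E)m^{[L]}$, where $E=O(R^{d-L-1})$, and apply \eqref{fact} for each
$\bt\in K$. Put $w=Y_-m^{[L]}$ and $g=w(0)$. Then $w$ obeys the stated estimate,
and $g$ is symmetric by uniqueness in \eqref{fact}.

Let $\Psi$ solve $\dd\Psi=\omega\Psi$, $\Psi(0)=I$. It is entire in $\lambda$, and
$W(\bt)=\Psi(\bt)W(0)e^{-\xi\sigma_3}$. On the circle $w=Y_+W$, so
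\[
 w(\bt)e^{\xi\sigma_3}g^{-1}=Y_+(\bt)\Psi(\bt)Y_+(0)^{-1}.
\]
The right side lies in the interior space $H^1$. As in Lemma \ref{stable}, the
left side is entire. Hence $w=w_g$.
\end{proof}

We use Lemma \ref{loop} with $R$ equal to a fixed positive power of $N$. Take $L$
large, depending on this power and on $s$. By Cauchy's estimates, the first
$sd+1$ coefficients of $w_g$ and $m$ then differ by $O(N^{-s-1})$ on $K$. Also
$\|w_g-I\|_R\le1/4$ for large $N$. By \eqref{poly} and Lemma \ref{realize},
Theorem \ref{main} follows once we prove, uniformly in $A$, the following
statement.

\begin{quote}
$(\star)$ For large $N$ there is a loop $\tilde g$ of type $P$, regular on $K$,
such that each fixed Laurent coefficient of $w_{\tilde g}-w_g$ is $O(N^{-l})$ on
$K$ for every $l$.
\end{quote}

\section{Approximation with prescribed eigenvalues}\label{sec4}

\subsection{Focusing case}

Let $\delta=1$. Here triangular factors are available, and their off-diagonal
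entries can be chosen without changing the determinant.

\begin{lemma}\label{foc}
There is an absolute constant $c_1$ with the following property. Let $g\in\cG_R$
be symmetric with $\|g-I\|_R\le1/2$. Let $P$ be real and monic of degree
$2n\ge12$, with zeros in $|\lambda|\le R$. Then some $\tilde g\in\cG_{c_1R}$ of
type $P$ satisfies $\|\tilde g-g\|_{c_1R}\le c_1e^{-n/3}$.
\end{lemma}

\begin{proof}
Conjugation by the unitary matrix
$\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$ turns
symmetric functions into functions with real Laurent coefficients. Our factor
$\Delta$ will be scalar, so we may work with real coefficients throughout.

\emph{Splitting $P$.} Write $n=6\nu+n'$ with $0\le n'\le5$, and factor $P$ into
$n$ real monic quadratics. For $n'$ of them, choose real normal matrices $h$ with
these characteristic polynomials. Let $B_0$ be the product of the factors
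$\lambda-h$; note that $\|h\|\le R$. Divide the other quadratics into three
groups, each consisting of $\nu$ pairs $(\chi_j,\chi_j')$. Within one group,
\[
 \log\frac{\chi_j}{\chi_j'}=\sum_{l\ge1}\frac{v_{jl}}l
 \Bigl(\frac R\lambda\Bigr)^l,\qquad v_{jl}\in[-4,4].
\]
There are signs $\varepsilon_j$ with $|\sum_j\varepsilon_jv_{jl}|\le8l$ for all
$l$, by the rounding argument of Beck and Fiala \cite{BF}. Start at
$\varepsilon=0\in[-1,1]^\nu$. While $\mu\ge1$ coordinates lie in $(-1,1)$, move
them along a line that keeps the first $\mu-1$ sums fixed, until one of them
reaches $\pm1$. The $l$-th sum stays zero while $\mu>l$. Afterwards at most $l$
coordinates change, each by at most $2$.

Use the signs to distribute the two members of each pair. The product of the
$a$-th group becomes $P_aP_a'$, where both factors are real and monic of degree
$2\nu$, and
\[
 |\log(P_a/P_a')|\le 8R/(|\lambda|-R),\qquad a=1,2,3 .
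\]

\emph{Triangular factors.} Let $O_1,O_2,O_3$ be the rotations by $0,\pi/4,\pi/2$,
and put
\[
 \Xi(z,u)=(1+z_0)\prod_{a=1}^3O_a\begin{pmatrix}u_a&z_a\\0&1\end{pmatrix}O_a^{-1}.
\]
At $z=0$, $u=(1,1,1)$ we have $\Xi=I$, and the four $z$-derivatives are
\[
 I,\qquad\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 \frac12\begin{pmatrix}-1&1\\-1&1\end{pmatrix},\qquad
 \begin{pmatrix}0&0\\-1&0\end{pmatrix}.
\]
They are linearly independent. Take $u_a=P_a/P_a'$, and let $R'$ be a large
absolute multiple of $R$. The implicit function theorem solves
\[
 \Xi(z,u)\,\lambda^{-n'}B_0=g\qquad\text{for }|\lambda|\ge R'.
\]
The functions $z_a(\lambda)$ are holomorphic, are bounded by $1/2$ and vanish at
infinity. By uniqueness they have real coefficients.

Put $b_a=(z_aP_a')_+$ for $a=1,2,3$, so that $\deg b_a<2\nu$. For
$|\lambda|\ge7R'$,
\begin{equation}\label{hermite}
 \Bigl|z_a-\frac{b_a}{P_a'}\Bigr|
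 =\Bigl|\frac1{2\pi iP_a'(\lambda)}\oint_{|\zeta|=R'}
 \frac{z_a(\zeta)P_a'(\zeta)}{\lambda-\zeta}\,\dd\zeta\Bigr|
 \le\Bigl(\frac{2R'}{6R'}\Bigr)^{2\nu}=3^{-2\nu}.
\end{equation}
The polynomial
\[
 D_0=\Bigl[\prod_{a=1}^3O_a\begin{pmatrix}P_a&b_a\\0&P_a'\end{pmatrix}
 O_a^{-1}\Bigr]B_0
\]
is real and monic, and $\det D_0=P$. The loop
$\tilde g=(1+z_0)D_0/(\lambda^{n'}P_1'P_2'P_3')$ arises from $g$ on replacing
$z_a$ by $b_a/P_a'$ for $a=1,2,3$. So \eqref{hermite} gives the required estimate.

\emph{Removing zeros.} If $D_0$ vanishes somewhere, write $D_0=\chi D_1$, where
$\chi$ is the monic greatest common divisor of the entries. It is real. Choose a
real nilpotent matrix $E$ with $ED_1(k)\ne0$ at every zero $k$ of $\chi$; only
finitely many choices of $\ker E$ are excluded. For small real $\epsilon\ne0$,
the polynomial $(\chi I+\epsilon E)D_1$ is monic, has determinant $P$ and
vanishes nowhere. We use it in place of $D_0$.
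\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\delta=1$]
Take $R=N^\theta$ in Lemma \ref{loop}. Lemma \ref{foc} gives $\tilde g$ of type
$P$ with $\|\tilde g-g\|_{c_1R}\le c_1e^{-N/6}$. Since $(c_1R)^d=o(N)$, Lemma
\ref{stable} shows that, for large $N$, the loop $\tilde g$ is regular on $K$ and
$\|w_{\tilde g}-w_g\|_{2c_1R}\le e^{-N/7}$. Cauchy's estimates give $(\star)$.
\end{proof}

\subsection{Defocusing case}

Let $\delta=-1$. The symmetric constant matrices are now the quaternions, so none
of them is singular except zero. An admissible $A$ has no real eigenvalue,
because $J^2=-1$ is impossible on a one-dimensional eigenspace. Hence
$P=p\bar p$, where $p$ is monic with zeros in the open upper half-plane
$\mathbb C_+$. For any such polynomial, let $M(p)$ be the sum of the imaginary
parts of its zeros. Thus $N(A)=2M(p)$.

Every symmetric monic polynomial of degree $\ell$ has the classical factorization
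(cf.\ \cite{Niven,TU})
\begin{equation}\label{linear}
 D=(\lambda-h_1)\cdots(\lambda-h_\ell),
\end{equation}
where $h_j$ is normal with eigenvalues $\kappa_j,\kappa_j^*$. Indeed, if
$D(\kappa)v=0$ with $v\ne0$, then $D(\kappa^*)Sv^*=0$ and $Sv^*\perp v$. The
matrix $h$ with $hv=\kappa v$ and $hSv^*=\kappa^*Sv^*$ is normal and symmetric.
The function $D(\lambda-h)^{-1}$ is a polynomial, and induction applies. In
particular,
\begin{equation}\label{Dbound}
 \|(\lambda^{-\ell}D)^{\pm1}\|_R\le2^\ell\qquad\text{if all }|\kappa_j|\le R/2 .
\end{equation}

We first approximate $g$ using auxiliary eigenvalues. We then exchange these for
the prescribed ones.

\begin{lemma}\label{first}
There is an absolute constant $c_2$ with the following property. Let $g\in\cG_R$
be symmetric with $\|g-I\|_R\le1/2$. Let $\ell\ge1$, $\varrho=c_2R$ and
$D=(\lambda^\ell g)_++\varrho^\ell S$. Then $D$ is symmetric and monic, and
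$\|\lambda^{-\ell}D-g\|_{2\varrho}\le2^{1-\ell}$. The $2\ell$ zeros of $\det D$
are simple and have modulus less than $2\varrho$. Their distances from each other
and from $\mathbb R$ are at least $\varrho/(4\ell)$.
\end{lemma}

\begin{proof}
The $l$-th coefficient of $g-I$ has norm at most $R^l/2$. This gives the first
estimate. It also gives $\lambda^{-\ell}D=I+(\varrho/\lambda)^\ell S+X$, with
$\|X\|\le2/c_2$ for $|\lambda|\ge\varrho/2$.

Put $\lambda=\varrho e^{iz/\ell}$. On the discs $|z-(j-\frac12)\pi|\le\frac12$,
$1\le j\le2\ell$, we have
\[
 \det(\lambda^{-\ell}D)=1+e^{-2iz}+O(1/c_2).
\]
For large $c_2$, Rouch\'e's theorem gives one zero in each disc. This accounts for
all the zeros. The $j$-th zero has modulus in $(\varrho/2,2\varrho)$ and lies in
the sector $(j-1)\pi/\ell<\arg\lambda<j\pi/\ell$. Its distance from the boundary
of that sector is at least $(\varrho/2)\sin(1/\ell)\ge\varrho/(4\ell)$.
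\end{proof}

The exchange rests on the permutability of Darboux transformations \cite{TU}. We
move $D$ through the diagonal matrix $\diag(p,\bar p)$, and it comes out almost
diagonal.

\begin{lemma}\label{transfer}
There is $c_3=c_3(d)$ with the following property. Let $R\ge2$. Let
$\chi=\prod_{j=1}^\ell(\lambda-\kappa_j)$ and $p$ be monic, with zeros in
$\mathbb C_+\cap\{|\lambda|\le R/2\}$. Suppose that the $2\ell$ points
$\kappa_j,\kappa_j^*$ are at mutual distance at least $R^{-d}$. Put $B=p/\bar p$,
and suppose that $\beta>0$ satisfies
\[
 \max_j|B(\kappa_j)|\le\beta^2,\qquad
 \epsilon:=R^{c_3\ell}e^{4M(p)/R}\beta\le1 .
\]
Then for every $g\in\cG_R$ of type $\chi\bar\chi$ with $\|g-I\|_R\le1/2$, there is
$\tilde g\in\cG_R$ of type $p\bar p$ with $\|\tilde g-g\|_R\le\epsilon$.
\end{lemma}

\begin{proof}
Write $g=\lambda^{-\ell}D\Delta$. By \eqref{Dbound}, $\|\Delta\|_R\le2^{\ell+1}$.

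\emph{A small rotation.} Let the unit vector $v_j$ span $\ker D(\kappa_j)$, and
put $O=I\cos\phi+S\sin\phi$. One of $\Re v_j$, $\Im v_j$ has length at least
$1/\sqrt2$. So the first component of $Ov_j$ has modulus at least
$|\sin(\phi-\phi_j)|/\sqrt2$, for some real $\phi_j$. Choose $\phi\in[0,\beta]$ at
distance at least $\beta/(4\ell)$ from all the sets $\phi_j+\pi\mathbb Z$. Then
$D_1=ODO^{-1}$ is symmetric, $\ker D_1(\kappa_j)$ is spanned by a vector
$(1,\gamma_j)^T$, and
\begin{equation}\label{rot}
 |\gamma_j|\le9\ell/\beta,\qquad
 \|\lambda^{-\ell}(D_1-D)\|_R\le2^{\ell+1}\beta .
\end{equation}

\emph{An almost diagonal factor.} We seek a symmetric monic $D_2$ of degree
$\ell$ with
\begin{equation}\label{ker}
 D_2(\kappa_j)\,(1,\gamma_jB(\kappa_j))^T=0,\qquad 1\le j\le\ell .
\end{equation}
Put $D_2=Z\diag(\chi,\bar\chi)$, where
\[
 Z=I+\sum_j\Bigl(\frac{u_je_1^T}{\lambda-\kappa_j}
 -\frac{Su_j^*e_2^T}{\lambda-\kappa_j^*}\Bigr),\qquad u_j\in\mathbb C^2 .
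\]
This is symmetric, and \eqref{ker} becomes
\[
 u_j=\alpha_j\Bigl(e_2-\sum_l\frac{Su_l^*}{\kappa_j-\kappa_l^*}\Bigr),\qquad
 \alpha_j=-\frac{\gamma_jB(\kappa_j)\,\bar\chi(\kappa_j)}
 {\prod_{l\ne j}(\kappa_j-\kappa_l)} .
\]
Here $|\alpha_j|\le9\ell R^{(d+1)\ell}\beta$. For large $c_3$, the condition
$\epsilon\le1$ gives $\ell R^d\max|\alpha_j|\le1/2$. The system is then a
contraction, and its solution has $\max|u_j|\le2\max|\alpha_j|$. The real monic
polynomial $\det D_2$ vanishes at every $\kappa_j$, so it equals $\chi\bar\chi$.
Thus $\det Z=1$, and
\begin{equation}\label{Z}
 \|Z^{-1}-I\|_R=\|Z-I\|_R\le R^{c\ell}\beta,\qquad c=c(d).
\end{equation}

\emph{The exchange.} Put $\Lambda=\diag(p,\bar p)$ and
$\tilde D=D_1\Lambda D_2^{-1}$. The matrix $D_2^{-1}$ has a simple pole at
$\kappa_j$, and the range of its residue is spanned by the vector in \eqref{ker}.
The matrix $\Lambda(\kappa_j)$ maps this vector to $p(\kappa_j)(1,\gamma_j)^T$,
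which lies in $\ker D_1(\kappa_j)$. So $\tilde D$ has no pole at $\kappa_j$, nor
by symmetry at $\kappa_j^*$. It is therefore a symmetric monic polynomial with
determinant $p\bar p$.

The second column of $\tilde DD_2=D_1\Lambda$ is $\bar pD_1e_2$, which has no zero
in the closed upper half-plane. By symmetry $\tilde D$ vanishes nowhere. With
$\Theta=\diag(p/\chi,\bar p/\bar\chi)$, the loop
\[
 \tilde g=\lambda^{-\ell}\tilde D\,\Theta^{-1}\Delta
 =\lambda^{-\ell}D_1\,(\Theta Z^{-1}\Theta^{-1})\,\Delta
\]
is thus of type $p\bar p$. For $|\lambda|\ge R$ we have
$|B|^{\pm1}\le e^{4M(p)/R}$ and $|\bar\chi/\chi|^{\pm1}\le3^\ell$. So conjugation
by $\Theta$ multiplies entries by at most $3^\ell e^{4M(p)/R}$. The estimate now
follows from \eqref{Dbound}, \eqref{rot}, \eqref{Z} and the bound on $\Delta$.
\end{proof}

To apply the lemma, suppose that $\kappa\in\mathbb C_+$ and all zeros $k$ of $p$
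have modulus at most $2\rho$. Then
\begin{equation}\label{blaschke}
 |B(\kappa)|^2=\prod_k\Bigl(1-\frac{4\Im k\,\Im\kappa}{|\kappa-k^*|^2}\Bigr)
 \le\exp\Bigl(-\frac{M(p)\Im\kappa}{4\rho^2}\Bigr).
\end{equation}
This is efficient only if $\Im\kappa$ is not much smaller than $\rho$. To reach
the sharp exponent, we move the eigenvalues outwards in several steps.

\begin{proof}[Proof of Theorem \ref{main} for $\delta=-1$]
Fix an integer $H\ge1$ with $H\ge\theta(d+1)(H+2)$. Define $y$ by
$N=y^{(d+1)(H+2)}$, so that $\rho(A)\le y^H$. Take $R=y^{1/(4d)}$ in Lemma
\ref{loop}. From now on $y$ is large.

Apply Lemma \ref{first} with $\ell_0=\lceil y^{1/2}\rceil$. It gives a loop $g_0$
of type $p_0\bar p_0$. The zeros of $p_0$ have modulus at most $2y$, and their
imaginary parts and mutual distances are at least $y^{-1/2}$. Since
$(2c_2R)^d=O(y^{1/4})$, Lemma \ref{stable} shows that $g_0$ is regular on $K$,
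with
\[
 \|w_{g_0}-w_g\|_{4c_2R}\le e^{-cy^{1/2}} .
\]

For $1\le j\le H$ put $R_j=y^{j+2}$. Let $p_H=p$, where $P=p\bar p$. For
$1\le j<H$, let $p_j$ have the $\ell_j=\lceil y^2R_j^d\rceil$ zeros
$iy^j(1+l/\ell_j)$, $1\le l\le\ell_j$. Then for $1\le j\le H$:
\begin{itemize}
\item $M(p_j)$ lies between two constant multiples of $R_j^{d+1}$, and
$\ell_{j-1}\le2R_j^d$;
\item the zeros of $p_{j-1}$ and $p_j$ have modulus at most $2y^j\le R_j/2$;
\item the zeros of $p_{j-1}$ have imaginary part at least $y^{j-3/2}$, and those
of $p_{j-1}\bar p_{j-1}$ are at mutual distance at least $R_j^{-d}$.
\end{itemize}
We use Lemma \ref{transfer} with $(\chi,p,R)=(p_{j-1},p_j,R_j)$. By
\eqref{blaschke} we may take $\beta=\exp(-cy^{1/2}R_j^d)$. The other factors in
$\epsilon$ amount to $\exp(O(R_j^d\log y))$. We thus obtain successively loops
$g_j$ of type $p_j\bar p_j$ with
\[
 \|g_j-g_{j-1}\|_{R_j}\le\exp(-cy^{1/2}R_j^d).
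\]
By Lemma \ref{stable}, $g_j$ is regular on $K$ and
$\|w_{g_j}-w_{g_{j-1}}\|_{2R_j}\le e^{-cy^{1/2}}$.

Both lemmas need $\|w_{g_{j-1}}-I\|_{R_j}\le1/2$ on $K$. This holds by induction,
because $\|w_g-I\|_R\le1/4$, $4c_2R\le R_1$ and $2R_j\le R_{j+1}$. The number of
steps is fixed, and all radii are bounded by a power of $y$. Hence Cauchy's
estimates give $(\star)$ with $\tilde g=g_H$.
\end{proof}

\section{Sharpness and examples}\label{sec5}

\subsection{Necessity of $N\to\infty$}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
If $Q$ does not depend on $x$, then $\cR=U(\lambda^2+qr)^{-1/2}$. It follows that
for every $\alpha>0$ the hierarchy has the plane wave solution
\[
 q=\alpha\exp\Bigl(2i\sum_j\binom{-1/2}{j/2}(-\delta\alpha^2)^{j/2}\tau_j\Bigr).
\]
Suppose that $N(A_\nu)$ is bounded along a subsequence.

Let $\delta=-1$. At $x=0$ the Darboux matrix is a symmetric function of
$\lambda$. By \eqref{darboux} and \eqref{linear}, $q[A,T,C]=2\sum_j(h_j)_{12}$
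there. Since $|(h_j)_{12}|\le\|h_j-\Re\kappa_j\|=|\Im\kappa_j|$, we obtain
\[
 |q[A,T,C]|\le N(A)\qquad\text{at }x=0 .
\]
So plane waves with large $\alpha$ are not limits.

Let $\delta=1$, and suppose that a plane wave is a limit. Along the subsequence
the polynomials $P_\nu$ have bounded degree. Scale them to have unit coefficient
vectors, and pass to a limit $P_\infty\ne0$. The coefficients of $\cR_\nu$
converge, and $P_\nu\cR_\nu$ has no negative powers. Hence $P_\infty\cR$ is a
polynomial. This is impossible, since
$\cR_{12}=q(\lambda^2-\alpha^2)^{-1/2}$ is not rational.
\end{proof}

\subsection{The growth exponent}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $a>1/d$, $\rho=n^a$ and $k=\rho e^{i\pi/(2d)}$. With $J_n(k)$ the $n\times n$
Jordan block, take
\begin{equation}\label{jordan}
 A_n=\begin{pmatrix}J_n(k)&0\\0&J_n(k^*)\end{pmatrix},\qquad
 T_n=\begin{pmatrix}0&\delta I\\ I&0\end{pmatrix}.
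\end{equation}
These pairs are admissible. We have $N=2n$ if $\delta=1$, and
$N=2n^{1+a}\sin\frac{\pi}{2d}$ if $\delta=-1$. For $a$ close to $1/d$, it follows
that $\rho\le N^\theta$ for all large $n$.

Suppose that the solutions $q_n=q[A_n,T_n,C_n]$ converge on $\Omega$. Fix
$\bt_0\in\Omega$; we show that $q_n(\bt_0)\to0$. Let $\Sigma\subset\Omega$ be a
closed segment in the $\tau_d$ direction, with midpoint $\bt_0$ and length
$2u_0>0$. Choose $c_0=c_0(d)\le1/2$ so that the closed discs of radius $c_0\rho$
about $k$ and $k^*$ are disjoint, and $|\Im\lambda^d|\ge\rho^d/2$ on them. Let
$\Gamma$ be the union of their boundaries. Below, $\cR$ belongs to $q_n$, and
constants do not depend on $n$.

\emph{A rough bound.} Put $\mu=\max_\Gamma\|\cR(\bt_0,\cdot)\|$. The only possible
poles of $\cR$ are $k$ and $k^*$. By the maximum principle,
$\|\cR(\bt_0,\lambda)\|\le\mu$ for $|\lambda|=1$. For these $\lambda$ the form
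$\omega$ is uniformly bounded on $\Sigma$, so $\dd\cR=[\omega,\cR]$ gives
$\|\cR\|\le c\mu$ on $\Sigma$. Thus the polynomial $P\cR$, of degree $2n$, is at
most $c\mu(2\rho)^{2n}$ on the unit circle. On $\Gamma$ we have
$|\lambda|\le2\rho$ and $|P|\ge1$. Hence
\begin{equation}\label{rough}
 \|\cR\|\le c\mu(2\rho)^{4n}\qquad\text{on }\Sigma\times\Gamma .
\end{equation}

\emph{Diagonalization.} Apply Lemma \ref{levinson} to $q_n$ with $K'=\Sigma$,
$L=d$ and the wave series \eqref{m}. Each coefficient of that series is bounded
on $\Sigma$ uniformly in $n$, because $q_n$ converges. On each disc, $\mathbf a$
and $\mathbf b$ are fixed endpoints of $\Sigma$. So $W$ is holomorphic on the
discs, and $W=I+O(1/\rho)$.

The matrix $X=W^{-1}\cR W$ satisfies $\dd X=[\sigma_3\dd\xi,X]$. Along $\Sigma$
its off-diagonal entries are proportional to $e^{\pm2i\lambda^d\tau_d}$. Each of
them grows by a factor of at least $e^{u_0\rho^d}$ from $\bt_0$ to one of the
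endpoints. By \eqref{rough}, at $\bt_0$ and for $\lambda\in\Gamma$,
\[
 |X_{12}|,\ |X_{21}|\le\mu\varepsilon_n,\qquad
 \varepsilon_n=c(2\rho)^{4n}e^{-u_0\rho^d}.
\]
Since $ad>1$, we have $\rho\varepsilon_n\to0$.

The matrix $X$ is traceless, and $X_{11}^2=1-X_{12}X_{21}$. So
$\|X\|\le1+2\mu\varepsilon_n$, which gives $\mu\le2(1+2\mu\varepsilon_n)$ and
hence $\mu\le3$ for large $n$. Therefore $X=\pm\sigma_3+O(\varepsilon_n)$, with a
constant sign on each circle. Since $W\sigma_3W^{-1}$ is holomorphic in the discs,
\[
 Q(\bt_0)=\frac1{2\pi i}\oint_\Gamma\cR(\bt_0,\lambda)\,\dd\lambda
 =O(\rho\varepsilon_n)\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Examples}

Corollary \ref{cor} applies to the matrices listed in \cite{CZ}, with $C$ left
free.

\emph{Soliton solutions.} Take $A=\diag(k_1,\dots,k_n,k_1^*,\dots,k_n^*)$ and $T$
as in \eqref{jordan}, where $(k_j)$ is a bounded sequence of distinct points of
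$\mathbb C_+$. The focusing family is always complete. The defocusing family is
complete exactly when $\sum_j\Im k_j=\infty$. For example, $k_j=i/j$ works for
both signs, while $k_j=i/j^2$ works only in the focusing case.

\emph{Jordan block solutions.} For any one fixed $k\notin\mathbb R$, the pairs
\eqref{jordan} are complete for both signs.

\emph{Rational solutions.} For $\delta=1$ one may also take $A=J_{2n}(0)$ and
$T=I$. Then $\varphi$ and $\psi$ are polynomials in $\bt$. So every smooth
solution of the focusing hierarchy on $\Omega$ is a limit of rational solutions.

\section{Conclusions}\label{sec6}

The reduction of \cite{CZ} produces, after passage to the limit, every smooth
solution of the nonlocal NLS hierarchy on a convex domain. For bounded spectra
the positions of the eigenvalues matter only through the number $N(A)$. The
approximation error is smaller than every power of $1/N$. The spectra may grow at
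any power of $N$ below $1/d$ in the focusing case, or below $1/(d+1)$ in the
defocusing case, and neither exponent can be increased.

The approximation is local, and we make no claim that the approximants are free
of singularities outside $K$. The endpoint $\theta=\theta_\delta$ and the case of
nonconvex domains are not treated here.

\end{document}
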